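\documentclass[10pt]{amsart}
\usepackage{amssymb,tikz-cd}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Dmix}{\mathrm{D}^{\mathrm{mix}}_{(B)}(X)}
\newcommand{\Dmixv}{\mathrm{D}^{\mathrm{mix}}_{(B^\vee)}(X^\vee)}
\newcommand{\DB}{\mathrm{D}_{(B)}(X)}
\newcommand{\DKv}{\mathrm{DK}_{(B^\vee)}(X^\vee)}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DK}{\mathrm{DK}}
\newcommand{\Kb}{\mathrm{K}^b}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\gKos}{\widehat{\mathrm{Kos}}}
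\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\uu}{{\underline{u}}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}
\title{Koszul duality for $K$-motives via curved complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Eberhardt's theorem that Koszul duality descends to an equivalence between constructible sheaves on a flag variety and $K$-motivic sheaves on the Langlands dual flag variety. Graded Koszul duality is proved along the way.

The tilting objects are written down by iterating one $2\times 2$ matrix, and their Soergel modules are visible from the formula. The proof needs neither Soergel's Endomorphismensatz nor category $\mathcal O$, monodromic sheaves, weight structures or the decomposition theorem.
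\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a split reductive group $G$ over $\mathbb F_p$ and a Borel subgroup $B$, and write $X=G/B$. The corresponding data for the Langlands dual group are marked by $\vee$. Coefficients lie in a field $\Lambda$ of characteristic zero.

Our aim is a short proof of the following result of Eberhardt \cite{Eb}.

\begin{theorem*}
There are equivalences $\gKos$ and $\Kos$ for which the square
\[
\begin{tikzcd}
\Dmix \arrow{r}{\gKos}\arrow{d}{v} & \Dmixv\arrow{d}{\iota}\\
\DB\arrow{r}{\Kos} & \DKv
\end{tikzcd}
\]
commutes up to natural isomorphism. The functor $\gKos$ turns the twist $(-1)$ into $(1)[2]$ and identifies the projective perverse objects with the direct summands of sums of Bott--Samelson motives.
\end{theorem*}

The categories in the top row consist of motivic sheaves that are mixed Tate along the Bruhat cells, as in Soergel--Wendt \cite{SW}. Below them are the Bruhat-constructible sheaves on $X(\mathbb C)$ and the Bruhat-constructible $K$-motivic sheaves on $X^\vee$. The Betti realisation $v$ forgets the Tate twist $(1)$, and the Beilinson realisation $\iota$ forgets $(1)[2]$. The top arrow is the Koszul duality of \cite{So,BGS}, which we do not assume.

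The proof in \cite{Eb} describes all four corners by Soergel modules. It quotes Soergel's Endomorphismensatz, Struktursatz and Erweiterungssatz, and uses weight complex functors. Eberhardt--Eteve \cite{EE}, extending Taylor \cite{Ta}, prove a more general duality with equivariant $K$-motives, monodromic sheaves and vanishing cycles. The closest predecessor of our argument is Makisumi's proof of the top row \cite{Ma}, which follows the strategy of Bezrukavnikov--Yun \cite{BY}. He constructs a monodromy action and wall-crossing functors on the homotopy category of Soergel modules, building on Soergel's theory of bimodules and on a highest weight structure obtained from moment graphs.

We keep the pattern of matching tilting objects with Bott--Samelson modules for the dual group, and make each step elementary. The Erweiterungssatz comes first. It follows from a diagram chase, by presenting a Bott--Samelson motive as a quotient of constant motives. This turns $\Dmix$ into a homotopy category of modules. There we write down the tilting objects by the formula \eqref{eq:matrix}. Discarding all terms except the trivial modules leaves exactly a Bott--Samelson module for $G^\vee$. This operation is faithful by d\'evissage to the point stratum, and full by counting dimensions. The bottom row is then formal. The external inputs are the basic properties of motives, the Chow ring of $X$ and the universal property of the bounded homotopy category.

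Several ingredients are borrowed. Formula \eqref{eq:matrix} is a version of convolution with the rank one free-monodromic tilting object of Achar--Makisumi--Riche--Williamson \cite{AMRW}. Curved complexes of Soergel bimodules appear in Gorsky--Hogancamp \cite{GH}, and to our recollection Hogancamp and Makisumi have proposed them as a model for monodromic Hecke categories. Lemma \ref{lem:linear} is Eisenbud's argument for cohomology operators \cite{Ei}. Lemma \ref{lem:words}(2) is a form of the socle argument of \cite{BBM}, and counting dimensions to obtain fullness goes back to \cite{So}. The statements in Section \ref{sec:flag} are known, see \cite{So,Gi,Ro,SW}, and we prove all of them.

Section \ref{sec:motives} lists what we use about motives. Section \ref{sec:flag} describes $\Dmix$ by modules. Section \ref{sec:koszul} constructs the tilting objects and proves the Theorem. Two lemmas on triangulated categories are in the appendix.

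\begin{remark*}
(1) In \cite{Eb} one has $\Lambda=\Q$, and $\ell$-adic sheaves are identified with sheaves on $X(\mathbb C)$. Our proof works for every $\Lambda$ and every $v$ that is degrading in the sense of Definition \ref{def:degrading}. Remark \ref{rem:rational} shows that such a $v$ exists over $\Q$.

(2) The rule for twists is stated in \cite{Eb} as $(1)\mapsto(1)[2]$. Our sign arises because monodromy maps $M\to M(-1)$, while Chern classes map $M\to M(1)[2]$. It has no effect on the square.
\end{remark*}

\section{Motivic sheaves and realisations}\label{sec:motives}

\subsection{Background on motivic sheaves}
Triangulated categories and exact functors are understood to come from stable $\infty$-categories, and $\Hom$ denotes homotopy classes of maps. We abbreviate
\[
\sh n=(n)[2n],\qquad \Hom^\bullet(M,N)=\bigoplus_{n\in\Z}\Hom(M,N\sh n).
\]
For graded modules, $\sh n$ is the shift $M\sh n^j=M^{j+n}$.

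Let $\DM(Y)$ and $\DK(Y)$ be the categories of Beilinson motives and of $K$-motives on a variety $Y/\mathbb F_p$. We use the following facts from \cite{CD}.
\begin{enumerate}
\item[(a)] Both have six functors, with base change, localisation triangles and homotopy invariance. If $f$ is smooth of relative dimension $d$, then $f^!\cong f^*\sh d$.
\item[(b)] For smooth $Y$, the group $\Hom(\Lambda,\Lambda(n)[i])$ is $\CH^n(Y,2n-i)_\Lambda$ in $\DM(Y)$ and $K_{2n-i}(Y)_\Lambda$ in $\DK(Y)$. For an affine space it is $\Lambda$ if $n=i=0$, respectively $i=2n$, and zero otherwise, by \cite{Qu}.
\item[(c)] Let $\pi:P\to Y$ be the projectivisation of a vector bundle of rank two, and let $c\in\CH^1(P)_\Lambda$ have nonzero degree on the fibres. Then $(1,c):N\oplus N\sh{-1}\to\pi_*\pi^*N$ is an isomorphism for all $N\in\DM(Y)$.
\item[(d)] Extension of scalars $\iota:\DM\to\DK$ commutes with the six functors on constructible objects, and $\iota\circ\sh1\cong\iota$.
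\end{enumerate}

\subsection{Constructible sheaves and degrading functors}
Let $W$ be the Weyl group and $i_x:X_x\to X$ the Bruhat cell of $x\in W$, an affine space of dimension $l(x)$. The category $\Dmix$ consists of those $M\in\DM(X)$ for which each $i_x^*M$ lies in the triangulated category generated by the $\Lambda(n)$. The same condition defines $\DK_{(B)}(X)$ and $\DB$. Put
\[
S_x=i_{x!}\Lambda,\qquad \delta=S_e .
\]
By localisation, the objects $S_x(n)$ generate each of these categories.

For $\Lambda=\Q_\ell$, the functor $v$ is the $\ell$-adic realisation \cite{Ay} followed by the comparison of \cite[\S6.1]{BBD}. It commutes with $i_{x!}$ and $i_{x*}$, and $v\circ(1)\cong v$. The proof of the Theorem uses only the following property of $v$ and $\iota$.

\begin{definition}\label{def:degrading}
Let $\tau$ be an autoequivalence of $\Dmix$. An exact functor $\rho:\Dmix\to\mathcal C$ with an isomorphism $\rho\tau\cong\rho$ is \emph{degrading} if its image generates $\mathcal C$ and the maps
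\[
\bigoplus_{n\in\Z}\Hom(M,\tau^nN)\to\Hom(\rho M,\rho N)
\]
are bijective.
\end{definition}

\begin{lemma}
The functor $v$ is degrading for $\tau=(1)$, and $\iota$ is degrading for $\tau=\sh1$.
\end{lemma}
\begin{proof}
Both images contain the $S_x$. The objects $i_{y*}\Lambda(n)$ lie in $\Dmix$ by \cite[Proposition 4.10]{SW}, and they generate it by induction on supports. So we may take $M=S_x$ and $N=i_{y*}\Lambda(n)[i]$. For $x\ne y$ both sides vanish by base change. For $x=y$ both are computed on an affine space, where (b) applies.
\end{proof}

\section{Motivic sheaves on the flag variety}\label{sec:flag}

Let $\h$ be the cocharacter lattice of a maximal torus of $B$, tensored with $\Lambda$. Put $R=\Sym(\h^*)$ and $R^\vee=\Sym(\h)$, both generated in degree one, and let $R_+$ be the augmentation ideal. Everything in this section also applies to $X^\vee$, with $R^\vee$ in place of $R$.

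\subsection{Bott--Samelson motives}
For a simple reflection $s$, let $\pi_s:X\to G/P_s$ be the associated $\mathbb P^1$-bundle and $\theta_s=\pi_s^*\pi_{s*}$. By (a), the functor $\theta_s$ is left adjoint to $\theta_s\sh1$.

Let $x<y=xs$. Then $\pi_s$ maps $X_x$ isomorphically onto a cell of $G/P_s$. The preimage of this cell is $X_x\sqcup X_y$, and $X_y$ is an $\mathbb A^1$-bundle over it. Base change and localisation give a triangle and an isomorphism
\begin{equation}\label{eq:rankone}
S_y\to\theta_sS_x\to S_x\xrightarrow{+1},\qquad \theta_sS_y\cong\theta_sS_x\sh{-1},
\end{equation}
where $\theta_sS_x\to S_x$ is the counit. In particular $\theta_s$ preserves $\Dmix$.

For a word $\uw=(s_1,\dots,s_k)$ in the simple reflections, put
\[
E_\uw=\theta_{s_k}\cdots\theta_{s_1}\delta,\qquad c_\uw=(1+s_1)\cdots(1+s_k)\in\Z[W].
\]
We call the $E_\uw\sh n$ \emph{Bott--Samelson motives}, and write $\mathcal E$ for the category of their finite direct sums.

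Let $\ch M=\sum_x\chi(i_x^*M)\,x\in\Z[W]$, where $\chi(\Lambda(n)[i])=(-1)^i$. Let $(-,-)$ be the form on $\Z[W]$ for which $W$ is an orthonormal basis.

\begin{lemma}\label{lem:pure}
\begin{enumerate}
\item The category $\mathcal E$ generates $\Dmix$, and $\Hom(E,E'[i])=0$ for $E,E'\in\mathcal E$ and $i\neq0$.
\item For all $M,N\in\Dmix$ one has
\[
\sum_{i,n}(-1)^i\dim\Hom(M,N(n)[i])=(\ch M,\ch N).
\]
In particular $\dim\Hom^\bullet(E_\uu,E_\uw)=(c_\uu,c_\uw)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The triangulated category generated by $\mathcal E$ is stable under all $\theta_s$, so it contains all $S_y(n)$ by \eqref{eq:rankone} and induction on $l(y)$.

Call an object \emph{even} if it is an iterated extension of objects $S_x\sh n$. By \eqref{eq:rankone}, the $\theta_s$ preserve even objects, so all objects of $\mathcal E$ are even. The group $\Hom(S_x,\delta\sh n[i])$ vanishes unless $x=e$ and $n=i=0$. Hence $\Hom^\bullet(M,\delta[i])=0$ for even $M$ and $i\ne0$. Now (1) follows by adjunction.

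The formula in (2) holds for $N=\delta$. By \eqref{eq:rankone} we have $\ch\theta_sM=(\ch M)(1+s)$, so $\theta_s$ is self-adjoint for both sides of the formula. It therefore holds for $N\in\mathcal E$, and by (1) for all $N$.
\end{proof}

\subsection{Erweiterungssatz}
First Chern classes define a surjection $R\to\CH^*(X)_\Lambda$, which maps the invariants $R^s$ into $\pi_s^*\CH^*(G/P_s)_\Lambda$, see \cite{De}. Thus $\HH M=\Hom^\bullet(\Lambda_X,M)$ is a graded $R$-module, and $\HH\delta=\Lambda$.

Let $\alpha_s$ be the simple root of $s$, so that $R=R^s\oplus R^s\alpha_s$. Put
\[
B_s=R\otimes_{R^s}R,\qquad B_\uw=B_{s_1}\otimes_R\dots\otimes_RB_{s_k},\qquad D_\uw=\Lambda\otimes_RB_\uw .
\]
Let $\BS(R)$ be the category of finite direct sums of the graded modules $D_\uw\sh n$. Since $\Hom_{R^s}(R,R^s)\cong R\sh1$, the functor $-\otimes_RB_s$ is left adjoint to $-\otimes_RB_s\sh1$.

Fact (c), with $c=\alpha_s$ and $N=\pi_{s*}M$, gives a natural isomorphism
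\begin{equation}\label{eq:Htheta}
\HH M\otimes_{R^s}R\xrightarrow{\ \sim\ }\HH(\theta_sM).
\end{equation}
The counit $\theta_sM\to M$ induces the multiplication map, because the induced map is $R$-linear and is the identity on $\HH M\otimes1$. In particular $\HH E_\uw=D_\uw$.

\begin{theorem}\label{thm:erw}
The functor $\HH:\mathcal E\to\BS(R)$ is an equivalence.
\end{theorem}
\begin{proof}
We show by induction on the length of $\uw$ that $\HH$ is bijective on $\Hom^\bullet(E,E_\uw)$ for all $E\in\mathcal E$.

First let $E_\uw=\delta$. The pushforward of $S_x$ to a point is $\Lambda\sh{-l(x)}$, so $\HH(M[i])=0$ for even $M$ and $i\ne0$. A triangle $K\to L\to M$ of even objects therefore gives a diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
0\arrow{r}&\Hom^\bullet(M,\delta)\arrow{r}\arrow{d}&\Hom^\bullet(L,\delta)\arrow{r}\arrow{d}&\Hom^\bullet(K,\delta)\arrow{d}\\
0\arrow{r}&\Hom^\bullet_R(\HH M,\Lambda)\arrow{r}&\Hom^\bullet_R(\HH L,\Lambda)\arrow{r}&\Hom^\bullet_R(\HH K,\Lambda).
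\end{tikzcd}
\]
The vertical map is injective for each $S_x$, hence for every even object. It is bijective for $\Lambda_X$, since $\HH\Lambda_X$ is a quotient of $R$. So it is bijective for $M$ whenever there is such a triangle in which $L$ is a sum of objects $\Lambda_X\sh n$.

For $M=\delta$, the localisation triangle with $L=\Lambda_X$ is of this kind. Since $\theta_s\Lambda_X\cong\Lambda_X\oplus\Lambda_X\sh{-1}$, applying the $\theta_s$ yields such a triangle for every Bott--Samelson motive.

Now assume the claim for $N=E_\uw$, and let $f\in\Hom^\bullet(E,\theta_sN)$ satisfy $\HH f=0$. Then $\HH(\theta_sf)=0$ by \eqref{eq:Htheta}. The adjoint of $f$ in $\Hom^\bullet(\theta_sE,N)$ factors through $\theta_sf$, so it is killed by $\HH$ and is zero by induction. Thus $\HH$ is injective on $\Hom^\bullet(E,\theta_sN)$. By the two adjunctions and the induction hypothesis, its source and target have the same finite dimension.
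\end{proof}

By Lemma \ref{lem:pure}(1) and Lemma \ref{lem:tilting}, we may from now on identify
\[
\Dmix=\Kb(\BS(R)).
\]
By the last assertion of Lemma \ref{lem:tilting}, this identifies $\sh1$ with the grading shift, $\theta_s$ with $-\otimes_RB_s$, and the counit with multiplication. The Tate twist is $(1)=\sh1[-2]$.

\subsection{Lifting to bimodules}
For an $R$-bimodule $C$, put $\overline C=\Lambda\otimes_RC$.

\begin{lemma}\label{lem:lift}
The left $R$-module $\Hom^\bullet_{R\otimes R}(B_\uu,B_\uw)$ is free, and its reduction modulo $R_+$ maps bijectively to $\Hom^\bullet_R(D_\uu,D_\uw)$.
\end{lemma}
\begin{proof}
The adjunction for $-\otimes_RB_s$ is natural, so it respects left actions and reduction modulo $R_+$. We may thus assume $B_\uw=R$. Let $N$ be the largest quotient of $B_\uu$ on which the two actions of $R$ agree. The two spaces in question are $\Hom^\bullet_R(N,R)$ and $\Hom^\bullet_R(N,\Lambda)$, so it suffices to show that $N$ is free.

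By Theorem \ref{thm:erw} and Lemma \ref{lem:pure}(2), the graded module $N$ is generated by $\dim\Hom^\bullet_R(D_\uu,\Lambda)=(c_\uu,e)$ elements. Let $Q$ be the fraction field of $R$, and let $Q_x$ be $Q$ with the right action twisted by $x\in W$. Since $Q_x\otimes_RB_s\cong Q_x\oplus Q_{xs}$, the bimodule $Q\otimes_RB_\uu$ is the sum of the $Q_x$ with multiplicities $(c_\uu,x)$. As $W$ acts faithfully on $R$, exactly the summands $Q_e$ survive in $Q\otimes_RN$. So $N$ has rank $(c_\uu,e)$, and its generators form a basis.
\end{proof}

\subsection{Rouquier complexes}
Let $m:B_s\to R$ be the multiplication, and let $u:R\to B_s\sh1$ be the bimodule map with $u(1)=\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$. Consider the complexes
\[
F_s=[B_s\xrightarrow{m}R],\qquad F_s^{-1}=[R\xrightarrow{u}B_s\sh1],
\]
both with $R$ in cohomological degree zero.

These complexes are mutually inverse up to homotopy. Indeed, their product in either order has the form
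\[
B_s\to R\oplus(B_s\otimes_RB_s)\sh1\to B_s\sh1 .
\]
Expanding the middle factor of $B_s\otimes_RB_s=R\otimes_{R^s}R\otimes_{R^s}R$ in the basis $1,\alpha_s$ shows that $(B_s\otimes_RB_s)\sh1\cong B_s\sh1\oplus B_s$, that the first map is split injective, and that the second is split surjective. What remains after cancellation is $R$, by Krull--Schmidt.

We obtain autoequivalences $M\mapsto MF_s^{\pm1}=M\otimes_RF_s^{\pm1}$ of $\Dmix$. Put $\Delta_x=S_x[l(x)]$. Let $\mathcal D_+$ be the closure under extensions of the objects $\Delta_x(n)[i]$ with $i\ge0$, and define $\mathcal D_-$ likewise with $i\le0$.

\begin{lemma}\label{lem:standard}
If $x<xs$, then $\Delta_xF_s\cong\Delta_{xs}$. Moreover $\mathcal D_-F_s\subset\mathcal D_-$ and $\mathcal D_+F_s^{-1}\subset\mathcal D_+$.
\end{lemma}
\begin{proof}
Let $x<y=xs$. As $MF_s$ is the cone of the counit, \eqref{eq:rankone} gives $\Delta_xF_s\cong\Delta_y$, and hence $\Delta_yF_s^{-1}\cong\Delta_x$. It also shows that $\theta_s\Delta_x$ is an extension of $\Delta_y[-1]$ and $\Delta_x$.

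The object $\Delta_yF_s$ is an extension of $\Delta_y$ and $\theta_s\Delta_y[1]\cong\theta_s\Delta_x(-1)$, so it lies in $\mathcal D_-$. The object $\Delta_xF_s^{-1}$ is an extension of $\Delta_x$ and $\theta_s\Delta_x(1)[1]$, so it lies in $\mathcal D_+$.
\end{proof}

For arbitrary words, call the objects $\delta(n)F_{s_1}\cdots F_{s_k}$ \emph{positive} and the objects $\delta(n)F_{s_1}^{-1}\cdots F_{s_k}^{-1}$ \emph{negative}. Positive objects lie in $\mathcal D_-$, negative objects lie in $\mathcal D_+$, and every $\Delta_x(n)$ is positive.

For $M\in\BS(R)$, let $VM$ be the image of the socle of $M$ in $M/MR_+$. Then $V\Lambda=\Lambda$, while $V(M\otimes_{R^s}R)=0$ because an element $z\otimes1+z'\otimes\alpha_s$ killed by $\alpha_s$ has $z=0$. So $V$ just discards the summands belonging to nonempty words. Applied termwise, it gives an exact functor from $\Dmix$ to the bounded homotopy category of graded vector spaces, with natural isomorphisms
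\[
V(MF_s^{\pm1})\cong VM .
\]
In particular $V\Delta_x\cong\Lambda$.

\begin{lemma}\label{lem:words}
Let $N$ be an iterated extension of positive objects.
\begin{enumerate}
\item If $N'$ is an iterated extension of negative objects, then $\Hom(N,N'[i])=0$ for $i>0$.
\item If $L\in\mathcal D_+$, then $V$ is injective on $\Hom(L,N)$, and $\Hom(L[1],N)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $N$ is positive and $N'$ is negative. Applying functors $F_s$ to both, we may assume $N'=\delta(n)$. Now $N\in\mathcal D_-$, and $\Hom(\mathcal D_-,\delta(n)[i])=0$ for $i>0$.

(2) We have $\Hom(VL[1],VN)=0$, since $VN$ is built from objects $\Lambda(n)$ and $VL$ from objects $\Lambda(n)[i]$ with $i\geq0$. So the second claim follows from the first, applied to $L[1]$. For the first claim, Lemma \ref{lem:devissage} lets us assume that $N$ is positive. The functors $F_s^{-1}$ are equivalences, preserve $\mathcal D_+$ and commute with $V$, so we may assume $N=\delta(n)$. By Lemma \ref{lem:devissage} again, we may assume $L=\Delta_x(n')[i]$. Then $\Hom(L,N)=0$ unless $L=N$, in which case the claim is clear.
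\end{proof}

\section{Curved complexes and Koszul duality}\label{sec:koszul}

\subsection{Curved complexes}
Choose dual bases $\lambda_j$ of $\h^*$ and $\xi_j$ of $\h$, and put $\omega=\sum_j\lambda_j\xi_j\in R\otimes R^\vee$. We use bidegrees of the form (cohomological, internal). The space $\h^*$ has bidegree $(0,1)$, and we give $\h$ bidegree $(2,-1)$.

\begin{definition}
A \emph{curved complex} is a bigraded $R$-bimodule $C$, which is a finite direct sum of objects $B_\uw\sh n[i]$, together with a bigraded action of $R^\vee$ by bimodule maps and an $R^\vee$-linear bimodule map $d$ of bidegree $(1,0)$ such that $d^2=\omega$. Here the $\lambda_j$ act from the left.
\end{definition}

The reduction $\overline C$ is an ordinary complex, and hence an object of $\Dmix$. Each $\xi\in\h$ acts on it by a chain map $\overline C\to\overline C(-1)$.

\begin{lemma}\label{lem:linear}
Let $C_1,C_2$ be curved complexes. Every chain map $f:\overline{C_1}\to\overline{C_2}$ commutes with $\h$ up to homotopy.
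\end{lemma}
\begin{proof}
By Lemma \ref{lem:lift} we can lift $f$ to a bimodule map $g$ and write $dg-gd=\sum_j\lambda_jh_j$ with bimodule maps $h_j$. Then
\[
\sum_j\lambda_j(\xi_jg-g\xi_j)=d^2g-gd^2=\sum_j\lambda_j(dh_j+h_jd).
\]
In a free $R$-module, a relation $\sum_j\lambda_jz_j=0$ forces each $z_j$ to vanish modulo $R_+$. Hence $\xi_jf-f\xi_j=d\overline h_j+\overline h_jd$.
\end{proof}

\subsection{Tilting objects}
Fix $s$, and put $a=\alpha_s$ and $b=\alpha_s^\vee/2$. Then $\omega=\omega_0+ab$ with $\omega_0\in R^s\otimes(R^\vee)^s$. For a curved complex $C$, consider
\[
C'=R\otimes_{R^s}C,\qquad C''=R^\vee\otimes_{(R^\vee)^s}C .
\]
On $C'$, the left action of $R$ is on the first factor, and $\eta\in R^\vee$ acts on $C$ through $s(\eta)$. On $C''$, the action of $R^\vee$ is on the first factor, and $R$ acts on $C$. The right action of $R$ and the map $d$ are inherited from $C$. Define
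\begin{align*}
p&:C'\to C'',& p(r\otimes z)&=b\otimes rz-1\otimes brz,\\
q&:C''\to C',& q(\eta\otimes z)&=\tfrac12\bigl(a\otimes s(\eta)z+1\otimes a\,s(\eta)z\bigr).
\end{align*}
Since $a^2$ and $b^2$ are $s$-invariant, these are $R^\vee$-linear bimodule maps. They commute with $d$ and have bidegrees $(2,-1)$ and $(0,1)$. On the generators $1\otimes z$ we find
\begin{align*}
qp(1\otimes z)&=-a\otimes bz-1\otimes abz=(\omega-d^2)(1\otimes z)&&\text{in }C',\\
pq(1\otimes z)&=\phantom{-}b\otimes az-1\otimes abz=(\omega-d^2)(1\otimes z)&&\text{in }C''.
\end{align*}
As bimodules, $C'=B_s\otimes_RC$ and $C''=C\oplus C(1)$. We therefore obtain a curved complex
\begin{equation}\label{eq:matrix}
\Theta_sC=\left(C'\sh1[-1]\oplus C'',\ \begin{pmatrix}-d&q\\p&d\end{pmatrix}\right).
\end{equation}

The bimodule $R$, with $d$ and $\h$ acting by zero, is a curved complex. For $\uw=(s_1,\dots,s_k)$ put
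\[
T_\uw=\overline{\Theta_{s_k}\cdots\Theta_{s_1}R}\in\Dmix,
\]
and let $\mathcal T$ be the category of finite direct sums of the $T_\uw(n)$.

\begin{lemma}\label{lem:filtration}
The object $T_\uw$ is an iterated extension of the positive objects $\delta(r)F_{s_{i_r}}\cdots F_{s_{i_1}}$, one for each subsequence $i_1<\dots<i_r$. It is also an iterated extension of negative objects.
\end{lemma}
\begin{proof}
Suppose that $\h$ acts by zero on $C$, so that $C$ is an ordinary complex. Write
\[
\Theta_sC=C\oplus(B_s\otimes_RC)\sh1[-1]\oplus C(1).
\]
Then $q$ is $u$ on the first summand and zero on the third, and $p$ is the map $m$ from the second summand to the third. The action of $\h$ maps the first summand into the third and kills the other two. This gives exact sequences of curved complexes
\begin{gather*}
0\to(F_s\otimes_RC)(1)\to\Theta_sC\to C\to0,\\
0\to C(1)\to\Theta_sC\to F_s^{-1}\otimes_RC\to0 .
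\end{gather*}
They split as sequences of bimodules, and $\h$ acts by zero on their outer terms. The functors $\Theta_t$ preserve exact sequences that split as bimodules, and reduction turns such sequences into triangles. The lemma follows by induction on $k$.
\end{proof}

\subsection{Struktursatz}
For $M\in\Dmix$, let $\VV M$ be the graded vector space with $(\VV M)^n=\Hom(\Lambda(n),VM)$. Then $\VV(M(-1))=(\VV M)\sh1$. For a curved complex $C$, the action of $\h$ makes $\VV\overline C$ a graded $R^\vee$-module. Write $D^\vee_\uw\in\BS(R^\vee)$ for the analogue of $D_\uw$.

\begin{theorem}\label{thm:struktur}
The category $\mathcal T$ generates $\Dmix$, and $\Hom(T,T'[i])=0$ for $T,T'\in\mathcal T$ and $i\ne0$. The functor $\VV$ is an equivalence $\mathcal T\to\BS(R^\vee)$ with $\VV T_\uw\cong D_\uw^\vee$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:filtration} and induction on the length of words, the triangulated category generated by $\mathcal T$ contains all positive objects. These include the generators $\Delta_x(n)$. The vanishing for $i>0$ is Lemma \ref{lem:words}(1). Since $\mathcal T\subset\mathcal D_+$, the vanishing for $i<0$ follows from Lemma \ref{lem:words}(2).

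The summands of $\overline{C'}$ belong to nonempty words, so $V$ kills them. Hence, as bigraded $R^\vee$-modules,
\[
V\overline{\Theta_sC}=R^\vee\otimes_{(R^\vee)^s}V\overline C .
\]
It follows that $VT_\uw$ is $D_\uw^\vee$, with its degree $n$ part placed in bidegree $(2n,-n)$. The differential vanishes by parity. So $VT_\uw$ is a sum of objects $\Lambda(n)$, and $\VV T_\uw=D^\vee_\uw$.

By Lemma \ref{lem:linear}, $\VV$ sends morphisms in $\mathcal T$ to $R^\vee$-linear maps. By Lemma \ref{lem:words}(2), it is faithful on $\mathcal T$. It remains to compare dimensions. We have $\ch(MF_s)=-(\ch M)s$, so Lemma \ref{lem:filtration} gives $\ch T_\uw=(1-s_k)\cdots(1-s_1)$. This is the image of $c_\uw$ under the isometry $x\mapsto(-1)^{l(x)}x^{-1}$ of $\Z[W]$. Therefore
\[
\sum_n\dim\Hom(T_\uu,T_\uw(n))=(c_\uu,c_\uw)=\dim\Hom^\bullet_{R^\vee}(D^\vee_\uu,D^\vee_\uw).
\]
The first equality is Lemma \ref{lem:pure}(2) together with the vanishing above. The second is Lemma \ref{lem:pure}(2) and Theorem \ref{thm:erw} for $X^\vee$.
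\end{proof}

\subsection{Projective perverse sheaves}
The square in the Theorem can already be built from $\mathcal T$. To obtain the statement about projectives, we first apply the Radon transform, as in \cite{BBM}.

Let $O_x\subset X\times X$ be the $G$-orbit of $x\in W$, with projections $p_1,p_2$. Localisation along the diagonal of $X\times_{G/P_s}X$ identifies $F_s$ with the functor $p_{2!}p_1^*[1]$ for $O_s$. When lengths add, $O_x\times_XO_y\cong O_{xy}$. So the composite $F_x=F_{s_1}\cdots F_{s_k}$ along a reduced word depends only on $x$, up to isomorphism. Let $w_0$ be the longest element, and put $\mathcal P=\mathcal TF_{w_0}$.

The perverse $t$-structure on $\Dmix$ is glued from the cells \cite{SW}. Its non-positive part is $\mathcal D_+$, and its heart has finite length.

\begin{proposition}\label{prop:proj}
The projective perverse objects are the direct summands of objects of $\mathcal P$.
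\end{proposition}
\begin{proof}
Let $P=TF_{w_0}$ with $T\in\mathcal T$. It is an iterated extension of positive objects, so $\Hom(\mathcal D_+[1],P)=0$ by Lemma \ref{lem:words}(2). We have $F_s^{-1}F_{w_0}\cong F_{w_0}F_{s'}^{-1}$ for $s'=w_0sw_0$. So the negative filtration of $T$ exhibits $P$ as an iterated extension of objects $\Delta_{w_0}(n)F_{t_1}^{-1}\cdots F_{t_r}^{-1}$, which lie in $\mathcal D_+$. Hence $P$ is perverse.

The object $\Delta_xF_{w_0}^{-1}\cong\delta F_{w_0x^{-1}}^{-1}$ is negative. Lemma \ref{lem:words}(1) thus gives $\Hom(P,\mathcal D_+[1])=0$, so $P$ is projective. Since $\mathcal P$ generates $\Dmix$, every simple perverse object is a quotient of an object of $\mathcal P$. The same then holds for every perverse object, and the proposition follows.
\end{proof}

\subsection{Koszul duality}
\begin{proof}[Proof of the Theorem]
Let $\mathcal E^\vee\subset\Dmixv$ be the category of sums of Bott--Samelson motives on $X^\vee$. Theorems \ref{thm:struktur} and \ref{thm:erw} give an equivalence
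\[
\kappa:\ \mathcal P\xrightarrow{F_{w_0}^{-1}}\mathcal T\xrightarrow{\ \VV\ }\BS(R^\vee)\xrightarrow{\HH^{-1}}\mathcal E^\vee,\qquad \kappa\circ(-1)\cong\sh1\circ\kappa .
\]
Since $v$ is degrading, the full subcategory $v\mathcal P$ is the orbit category of $\mathcal P$ under $\tau=(-1)$. That is, its morphism spaces are $\bigoplus_n\Hom(P,\tau^nP')$, and $f:P\to\tau^nP'$ composes with $g:P'\to\tau^{n'}P''$ to $\tau^n(g)f$. In the same way, $\iota\mathcal E^\vee$ is the orbit category of $\mathcal E^\vee$ under $\sh1$. So $\kappa$ induces an equivalence $\overline\kappa$ in a square
\[
\begin{tikzcd}
\mathcal P\arrow{r}{\kappa}\arrow{d}{v}&\mathcal E^\vee\arrow{d}{\iota}\\
v\mathcal P\arrow{r}{\overline\kappa}&\iota\mathcal E^\vee
\end{tikzcd}
\]
that commutes up to natural isomorphism.

Each of these four categories generates the corresponding corner in the Theorem and has no morphisms in nonzero cohomological degrees. For the top row this is Theorem \ref{thm:struktur} and Lemma \ref{lem:pure}(1), and the bottom row inherits it because $v$ and $\iota$ are degrading. By Lemma \ref{lem:tilting}, the functors $\kappa$ and $\overline\kappa$ extend to equivalences $\gKos$ and $\Kos$. The same lemma extends the isomorphisms $\overline\kappa v\cong\iota\kappa$ and $\kappa\circ(-1)\cong\sh1\circ\kappa$ to
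\[
\Kos\circ v\cong\iota\circ\gKos,\qquad \gKos\circ(-1)\cong\sh1\circ\gKos .
\]
The assertion on projectives is Proposition \ref{prop:proj}.
\end{proof}

The realisation $v$ is $t$-exact and preserves the $\Delta_x$, so $v\mathcal P$ is a generating family of projective perverse sheaves. Thus $\Kos$ identifies projective perverse sheaves with the summands of objects of $\iota\mathcal E^\vee$. These are the sums of intersection $K$-theory complexes of \cite{Eb}.

\begin{remark}\label{rem:rational}
A degrading functor $v$ over $\Q$ can be obtained from the one over $\Q_\ell$ as follows. Choose a reduced word for each element of $W$, and let $E$ be the sum of the corresponding $E_\uw$. Let $A$ be the dg algebra of endomorphisms of the analogous complex of $\Q$-sheaves on $X(\mathbb C)$. By induction on supports, the summands $E_\uw$ and their twists generate in both settings. So $\DB$ is the category of perfect dg $A$-modules, and $\Dmix$ is the category of perfect complexes of graded $\End^\bullet(E)$-modules.

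The proofs of Lemma \ref{lem:pure}(1) and Theorem \ref{thm:erw} apply to sheaves on $X(\mathbb C)$ with $\sh1=[2]$. They give $H^*(A)\cong\End^\bullet(E)$, with degrees doubled. The $\ell$-adic $v$ identifies $A\otimes\Q_\ell$ with $\bigoplus_n\mathrm{RHom}(E,E(n))$, whose $n$-th summand has cohomology only in degree $2n$. Hence $A\otimes\Q_\ell$ is formal. In characteristic zero, formality of a dg algebra with finite-dimensional cohomology descends along field extensions \cite[Proposition 6.2]{Lu}, so $A$ is formal. Totalising the two gradings, with the internal one counted twice, now defines a degrading functor $\Dmix\to\DB$ over $\Q$. It sends $E$ to its topological analogue.
\end{remark}

\appendix
\section{Tilting and d\'evissage}

The category $\Kb(\mathcal A)$ has the following universal property \cite[\S7.4]{BCKW}. For an additive category $\mathcal A$ and a stable $\infty$-category $\mathcal C$, restriction is an equivalence from the $\infty$-category of exact functors $\Kb(\mathcal A)\to\mathcal C$ to that of additive functors $\mathcal A\to\mathcal C$.

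\begin{lemma}\label{lem:tilting}
Let $\mathcal A$ be a full additive subcategory that generates a stable $\infty$-category $\mathcal C$. Suppose that $\Hom(A,A'[i])=0$ for $A,A'\in\mathcal A$ and $i\ne0$. Then $\mathcal A$ is an ordinary category, and the inclusion extends to an equivalence $\Kb(\mathcal A)\to\mathcal C$. Consequently, additive functors from $\mathcal A$ to a stable $\infty$-category, and natural transformations between them, extend uniquely to exact functors and natural transformations on $\mathcal C$.
\end{lemma}
\begin{proof}
The vanishing for $i<0$ says that the mapping spaces of $\mathcal A$ are discrete. The universal property gives an exact functor $\Kb(\mathcal A)\to\mathcal C$, which is bijective on the groups $\Hom(A,A'[i])$. It is fully faithful by the five lemma, and essentially surjective because $\mathcal A$ generates $\mathcal C$.
\end{proof}

\begin{lemma}\label{lem:devissage}
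Let $V$ be an exact functor, and let $\mathcal L,\mathcal N$ be classes of objects. Suppose that $\Hom(VL[1],VN)=0$ and that $V$ is injective on $\Hom(L,N)$ for all $L\in\mathcal L$ and $N\in\mathcal N$. Then the same holds for the closures of $\mathcal L$ and $\mathcal N$ under extensions.
\end{lemma}
\begin{proof}
The vanishing passes to extensions. Let $N_1\to N\to N_2$ be a triangle for which the claim holds for $N_1$ and $N_2$, and let $f:L\to N$ satisfy $Vf=0$. The composite of $f$ with $N\to N_2$ vanishes, so $f$ lifts to $f_1:L\to N_1$. Since $\Hom(VL,VN_2[-1])=0$, we get $Vf_1=0$, and hence $f_1=0$. The argument in the first variable is dual.
\end{proof}

\end{document}
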